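\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\pP}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\stopproof}{\hspace*{\fill}~\mbox{\rule[0pt]{1.5ex}{1.5ex}}}

\begin{document}

\title{A Short Proof of the Rate Region for\\ Interactive Function Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate region for two-terminal function computation with $t$
alternating messages, due to Ma and Ishwar, is derived by a short
self-contained argument. For achievability, each message is taken to be
the index of the first point accepted by a rejection sampler, reduced
modulo the size of the message set. No typical sets, random bins, hash
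functions, or Poisson processes are used. For the converse, all the
Markov chains are read off one conditional independence, and all the
rates off one telescoping sum. The auxiliary alphabets are bounded by an
induction on $t$ in which only the first auxiliary variable has to be
reduced. The resulting bounds are linear in $t$, whereas the original
ones grow doubly exponentially, so the theorem is obtained in a stronger
form.
\end{abstract}

\section{Introduction}

Two nodes which need only a function of their data can often save
communication by taking turns. Each message narrows down what the next
one has to describe. For memoryless sources and any fixed number of
messages, Ma and Ishwar \cite[Theorem~1]{MI11} determined exactly which
rates suffice.

Their answer has a simple form, but its usual derivation carries all $t$
messages through every step: there are $t$ layers of codebooks and bins,
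separate chains of inequalities for the first, odd, and even messages,
and $t$ alphabet reductions, each of which must respect the variables
before and after it. The aim of this paper is to remove that bookkeeping
and to give a complete proof of the theorem in about two pages.

\subsection{Problem setting}

Locations $A$ and $B$ hold $n$ samples each, $\bX$ and $\bY$, of a pair
of correlated memoryless sources. Location $A$ wants $f_A(X(i),Y(i))$,
and location $B$ wants $f_B(X(i),Y(i))$, for every $i$. They exchange
$t$ messages in turn, with $A$ speaking first, and the $j$-th message is
limited to about $nR_j$ bits. The problem is to find the tuples
$(R_1,\ldots,R_t)$ for which all the outputs can be correct
simultaneously with probability tending to one.

\subsection{Related work}

The earlier work which bears on our proof falls into three groups.

\subsubsection{Interactive source coding}

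Kaspi \cite{Kaspi} treated two-way source reproduction, and Orlitsky and
Roche \cite{OR} treated function computation with up to two messages.
The general theorem is in \cite{MI11}. There, achievability is sketched
as a succession of Wyner--Ziv codes analyzed by strong typicality, and
the converse is proved in detail along the lines of \cite{Kaspi}.
Yassaee, Gohari, and Aref \cite{YGA} solved a more general channel
simulation problem by comparing, in total variation, the distributions
induced by two random binning schemes.

\subsubsection{Simulation of a message}

Braverman and Rao \cite{BR} conveyed a random message to a receiver with
side information by combining rejection sampling on shared points with
random hashing. Their sampler is itself interactive. Anshu, Jain, and
Warsi \cite{AJW} analyzed it as a single message of bounded length. The
shortest route to Wyner--Ziv coding that we know of is the Poisson
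matching lemma of Li and Anantharam \cite{LA}, which Liu and Li
\cite{LL} extended to acyclic networks. Phan and Khisti \cite{PK} gave a
related scheme based on rejection sampling, in which a batch index and a
hash are sent. Lemma~\ref{lem:sample} below belongs to this family, and
its two acceptance tests are those of \cite{BR}. Binning by index also
has precedents: it appears in textbook Wyner--Ziv coding \cite{EK}, and
low-order bits of a selected index are sent in \cite{PKL}.

\subsubsection{Single-letterization and cardinality bounds}

We use the auxiliary variables of \cite{Kaspi,MI11}, which also underlie
the direct-sum argument of \cite{BR}, and the rectangle property of
deterministic communication \cite{KN}. Our telescoping sum is a form of
the Csisz\'ar--K\"orner identity \cite[Lemma~17.12]{CK}, which is also a
tool in the strong converses of Tyagi and Watanabe \cite{TW}. The
cardinality bounds in \cite{MI11,YGA,Tyagi} contain the product of all
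the earlier alphabet sizes. That conditioning on the first auxiliary
variable leaves a problem with one message fewer is the idea behind the
concave-envelope recursion of Ma and Ishwar \cite{MI13} for the
sum-rate.

\subsection{Contributions}

We prove \cite[Theorem~1]{MI11} in full, for every $t$ and every source
on finite alphabets (Theorem~\ref{thm:main}). The basic ideas are those
credited above. The simplification lies in the following three ways of
using them.

First, the sender transmits only the residue of a rejection-sampling
index (Lemma~\ref{lem:sample}). This one number replaces the bin indices
or hash values of \cite{MI11,YGA,BR,PK}. The error bound is slightly
weaker than that of \cite{LA}, but no matching lemma has to be proved
first: the analysis is a union bound and a geometric series. The sample
has exactly the desired law, so nothing like the Markov lemma is needed
to pass from one message to the next.

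Second, each single-letter rate is computed exactly, by a sum which
telescopes in the same way for every message (Lemma~\ref{lem:single}).
This replaces the three chains of inequalities in \cite{MI11}.

Third, the alphabets are reduced by induction on $t$
(Lemma~\ref{lem:card}). The longest step of the original converse then
becomes the familiar one-variable application of Carath\'eodory's
theorem. The induction also gives the bound $|\mathcal{X}|+t-j+2$ or
$|\mathcal{Y}|+t-j+2$ for the $j$-th alphabet, which we have not seen
stated for the whole region.

Apart from basic properties of entropy and the compactness of the
probability simplex, the proof of the theorem quotes only the weak law
of large numbers, Fano's inequality, and Carath\'eodory's theorem.

{\em Notation:} Logarithms are binary and $h_2$ is the binary entropy
function. A boldface letter is a block of $n$ samples, as in
$\bX=(X(1),\ldots,X(n))$. We write $X(i-)$ and $X(i+)$ for the samples
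before and after the $i$-th, and $U^j$ for $(U_1,\ldots,U_j)$, with
$U^0$ empty. Calligraphic letters denote alphabets, all of which are
finite. The abbreviations `pmf' and `iid' have their usual meanings.

\section{Two-terminal interactive function computation}

\subsection{Interactive codes}

Fix a pmf $p_{XY}$ on $\mathcal{X}\times\mathcal{Y}$, not necessarily of
full support, and functions $f_A$ and $f_B$ on
$\mathcal{X}\times\mathcal{Y}$ with values in $\mathcal{Z}_A$ and
$\mathcal{Z}_B$. The pairs $(X(i),Y(i))$ are iid with law $p_{XY}$. Put
$Z_A(i):=f_A(X(i),Y(i))$ and $Z_B(i):=f_B(X(i),Y(i))$.

\begin{definition}
A $t$-message code of blocklength $n$ consists of finite sets
$\mathcal{M}_1,\ldots,\mathcal{M}_t$ and deterministic maps
$e_1,\ldots,e_t,g_A,g_B$. Its $j$-th message $M_j\in\mathcal{M}_j$ is
$e_j(\bX,M^{j-1})$ for odd $j$ and $e_j(\bY,M^{j-1})$ for even $j$. Its
outputs are $\widehat{\mathbf Z}_A:=g_A(\bX,M^t)\in\mathcal{Z}_A^n$ and
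$\widehat{\mathbf Z}_B:=g_B(\bY,M^t)\in\mathcal{Z}_B^n$.
\end{definition}

\subsection{Admissible rates}

\begin{definition}
The operational rate region $\mathcal{R}_t^A$ is the set of tuples
$\mathbf{R}=(R_1,\ldots,R_t)$ such that, for every $\epsilon>0$ and all
sufficiently large $n$, some $t$-message code of blocklength $n$ has
\begin{equation}\label{eq:code}
\frac1n\log|\mathcal{M}_j|\le R_j+\epsilon\ \ \text{for all } j,\qquad
\pP(\widehat{\mathbf Z}_A\ne\mathbf{Z}_A)\le\epsilon,\qquad
\pP(\widehat{\mathbf Z}_B\ne\mathbf{Z}_B)\le\epsilon .
\end{equation}
\end{definition}

\subsection{Single-letter protocols}

Let $(X,Y)\sim p_{XY}$, $Z_A:=f_A(X,Y)$, and $Z_B:=f_B(X,Y)$. Let
$(S_j,T_j)$ be the sources of the sender and the receiver of message
$j$, that is, $(X,Y)$ for odd $j$ and $(Y,X)$ for even $j$.

\begin{definition}
A $t$-message protocol for $p_{XY}$ is a tuple $U^t$ of finite-valued
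random variables, jointly distributed with $(X,Y)$, which satisfies the
Markov chains
\begin{equation}\label{eq:markov}
U_j-(S_j,U^{j-1})-T_j,\qquad j=1,\ldots,t.
\end{equation}
Its costs are the $t+1$ numbers
\[
r_j:=I(S_j;U_j|T_j,U^{j-1}),\quad j=1,\ldots,t,\qquad
\delta:=H(Z_A|X,U^t)+H(Z_B|Y,U^t).
\]
\end{definition}

Protocols in which $B$ speaks first are defined by reversing the
parities. They occur only inside inductions on $t$. By
(\ref{eq:markov}),
\begin{equation}\label{eq:ratio}
r_j=H(U_j|T_j,U^{j-1})-H(U_j|S_j,U^{j-1})
=E\left[\log\frac{p(U_j|S_j,U^{j-1})}{p(U_j|T_j,U^{j-1})}\right].
\end{equation}

\section{Rate region}

\subsection{Characterization}

\begin{theorem}\label{thm:main}
For every $t\ge1$,
\begin{equation}\label{eq:region}
\mathcal{R}_t^A=\{\,\mathbf{R}\mid \text{some protocol $U^t$ has
$\delta=0$ and $r_j\le R_j$ for all $j$}\,\}.
\end{equation}
The right side is unchanged if the protocols are required to satisfy
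\begin{equation}\label{eq:card}
|\mathcal{U}_j|\le|\mathcal{S}_j|+t-j+2,\qquad j=1,\ldots,t.
\end{equation}
\end{theorem}

The statement in \cite{MI11} is (\ref{eq:region}) under the restriction
$|\mathcal{U}_j|\le|\mathcal{S}_j|\prod_{i<j}|\mathcal{U}_i|+t-j+3$.
That restriction is implied by (\ref{eq:card}), so the set it defines
lies between the two equal sets of Theorem~\ref{thm:main}, and the
original theorem follows. For binary sources and $t=4$, the original
bounds allow alphabets of sizes $8$, $21$, $340$, and $114243$, while
(\ref{eq:card}) gives $7$, $6$, $5$, and $4$.

We show below that the right side of (\ref{eq:region}), with arbitrary
finite alphabets, is contained in $\mathcal{R}_t^A$.
Appendix~\ref{app:converse} shows that every point of $\mathcal{R}_t^A$
comes from a protocol satisfying (\ref{eq:card}). These two inclusions
prove the theorem.

\subsection{Achievability}

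In the next lemma the sender knows $\mu$, the receiver knows $\nu$, and
the message is $N \bmod L$.

\begin{lemma}\label{lem:sample}
Let $\mu$ and $\nu$ be pmfs on a finite set $\mathcal{V}$, let $K>0$,
and let $L$ be a positive integer. Let $(V_k,\Theta_k)$, $k\ge1$, be iid
points, uniform on $\mathcal{V}\times[0,1]$. Define
\[
N:=\min\{k:\Theta_k\le\mu(V_k)\},\qquad
N':=\min\{k: k\equiv N \ (\mathrm{mod}\ L),\ \Theta_k\le K\nu(V_k)\}.
\]
Then $V_N\sim\mu$, and
\[
\pP(N'\ne N)\le\pP\big(\mu(V_N)>K\nu(V_N)\big)+K/L .
\]
\end{lemma}

{\em Proof:} Put $a:=1/|\mathcal{V}|$. A point passes the first test
with probability $a$, and the second with a positive probability which
is at most $Ka$. In particular, $N$ and $N'$ are finite almost surely.
We have $\pP(N=k,V_N=v)=(1-a)^{k-1}a\mu(v)$, and summing over $k$ gives
$V_N\sim\mu$.

If $\mu(V_N)\le K\nu(V_N)$, then point $N$ passes the second test. In
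that case $N'\ne N$ only if some earlier point in the same residue class
passes it too. For $l<k$, the probability that $N=k$ and that point $l$
passes the second test is at most $Ka\cdot(1-a)^{k-2}\cdot a$. At most
$(k-1)/L$ indices $l<k$ are congruent to $k$. Such an earlier point
therefore exists with probability at most
\[
\frac{K}{L}\sum_{k\ge2}(k-1)\,a^2(1-a)^{k-2}=\frac{K}{L}.
\]
\stopproof

{\em The code:} Fix $\epsilon>0$ and a protocol with $\delta=0$ and
$r_j\le R_j$ for all $j$. Since $\delta=0$, there are maps with
$Z_A=\phi_A(X,U^t)$ and $Z_B=\phi_B(Y,U^t)$ almost surely. Put
$L_j:=\lfloor2^{n(R_j+\epsilon)}\rfloor$ and
$K_j:=2^{n(R_j+\epsilon/2)}$. For each $j$, give both locations a
sequence of points as in Lemma~\ref{lem:sample}, with
$\mathcal{V}=\mathcal{U}_j^n$. These sequences are independent of one
another and of the sources.

Before step $j$, each location has stored its own version of
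$\bU^{j-1}$. From these versions the sender and the receiver form,
respectively,
\[
\mu(\bu):=\prod_{i=1}^n p\big(u(i)\,|\,S_j(i),U^{j-1}(i)\big),\qquad
\nu(\bu):=\prod_{i=1}^n p\big(u(i)\,|\,T_j(i),U^{j-1}(i)\big),
\]
where the factors are the conditional pmfs of $U_j$ in the protocol,
taken to be uniform when the conditioning event has probability zero.
They apply Lemma~\ref{lem:sample} with $K_j$ and $L_j$. The sender
stores $V_N$ as $\bU_j$ and transmits $N\bmod L_j$. The receiver stores
$V_{N'}$. After step $t$, the locations apply $\phi_A$ and $\phi_B$
sample by sample.

{\em Probability of error:} Consider a reference run, with the same
sources and points, in which the receiver always stores $V_N$ instead.
The points of step $j$ are independent of $(\bX,\bY,\bU^{j-1})$, so
Lemma~\ref{lem:sample} applies conditionally on these variables. By its
first assertion, (\ref{eq:markov}), and induction on $j$, the tuples
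$(X(i),Y(i),U^j(i))$ of the reference run are iid copies of $(X,Y,U^j)$.
Its outputs are therefore correct almost surely. Moreover, by
(\ref{eq:ratio}), $\log(\mu(\bU_j)/\nu(\bU_j))$ is a sum of $n$ bounded
iid terms with mean $r_j\le R_j$. Hence $N'\ne N$ occurs in step $j$ of
the reference run with probability at most
\[
\pP\left(\log\frac{\mu(\bU_j)}{\nu(\bU_j)}>n(R_j+\epsilon/2)\right)
+\frac{K_j}{L_j},
\]
which tends to zero by the weak law of large numbers and the choice of
$K_j$ and $L_j$.

If none of these $t$ events occurs, the actual run coincides with the
reference run. So for all large $n$, the probability that either output
block is wrong, averaged over the points, is at most $\epsilon$. Fix a
realization of the points which does at least as well as the average and
for which the finitely many possible searches all terminate. This is a
deterministic code satisfying (\ref{eq:code}). \stopproof

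\subsection{Minimum sum-rate}

For the sum-rate alone, the alphabets need not depend on $t$. The
following statement is implicit in the recursion of \cite{MI13}. It is
proved in Appendix~\ref{app:sum}.

\begin{corollary}\label{cor:sum}
If $\mathcal{R}_t^A$ is nonempty, the minimum of $\sum_jR_j$ over
$\mathcal{R}_t^A$ equals $\sum_jr_j$ for some protocol with $\delta=0$
and $|\mathcal{U}_j|\le|\mathcal{S}_j|$ for all $j$.
\end{corollary}

\section{Concluding remarks}

Both halves of the coding theorem rest on (\ref{eq:ratio}). Read as an
expected log-likelihood ratio, it is the number of index bits which the
receiver needs. Read as a difference of entropies, it telescopes. The
converse given here is the weak one, as in \cite{MI11}; strong converses
for interactive computation are studied in \cite{TW}. The number of
auxiliary variables still grows with $t$, so the smaller alphabets do
not by themselves characterize the infinite-message limit, for which we
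refer to \cite{MI13}.

\appendices

\section{Theorem~\ref{thm:main} converse proof}\label{app:converse}

We turn a code into a protocol, reduce the alphabets of the protocol,
and let the error tend to zero.

\subsection{From a code to a protocol}

We use Fano's inequality \cite{CK} in the following form: if $Z$ and
$\widehat Z$ take values in $\mathcal{Z}$ and
$\pP(Z\ne\widehat Z)\le\epsilon\le1/2$, then
$H(Z|\widehat Z)\le h_2(\epsilon)+\epsilon\log|\mathcal{Z}|$.

\begin{lemma}\label{lem:single}
If a code satisfies (\ref{eq:code}) with $\epsilon\le1/2$, then some
protocol has $r_j\le R_j+\epsilon$ for all $j$ and
$\delta\le2h_2(\epsilon)+\epsilon\log(|\mathcal{Z}_A||\mathcal{Z}_B|)$.
\end{lemma}

{\em Proof:} For $k=0,\ldots,n$, let
$G_k:=(X(1),\ldots,X(k),Y(k+1),\ldots,Y(n))$. For all $k$ and
$j=0,\ldots,t$,
\begin{equation}\label{eq:indep}
\text{$\bX$ and $\bY$ are independent given $(G_k,M^j)$.}
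\end{equation}
Indeed, given $G_k$, the unknown parts of $\bX$ and $\bY$ belong to
different samples, so the conditional pmf of $(\bX,\bY)$ is a function
of $\mathbf{x}$ times a function of $\mathbf{y}$. The event $M^j=m^j$ is
an intersection of conditions each of which involves only $\mathbf{x}$
or only $\mathbf{y}$, so conditioning on it preserves the product form.

Let $Q$ be uniform on $\{1,\ldots,n\}$ and independent of the sources.
Put
\[
(X,Y):=(X(Q),Y(Q)),\quad W:=(Q,X(Q-),Y(Q+)),\quad
U_1:=(W,M_1),\quad U_j:=M_j\ \ (j\ge2).
\]
Then $(X,Y)\sim p_{XY}$, and $W$ is independent of $(X,Y)$. On the event
$Q=i$, knowing $(X,W)$ is the same as knowing $G_i$, and knowing $(Y,W)$
is the same as knowing $G_{i-1}$.

{\em Markov chains:} The message $M_j$ is a function of $M^{j-1}$ and
the sender's block, while $T_j$ is a sample of the other block. So
(\ref{eq:indep}), with $k=i$ for odd $j$ and $k=i-1$ for even $j$, gives
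\[
M_j-(S_j,W,M^{j-1})-T_j .
\]
For $j\ge2$ this is (\ref{eq:markov}). For $j=1$ it yields
(\ref{eq:markov}) because $W$ is independent of $(X,Y)$. For the same
reason, $r_j=I(S_j;M_j|T_j,W,M^{j-1})$ holds for $j=1$ as well as for
$j\ge2$.

{\em Rates:} Fix $j$ and put $\eta_k:=H(M_j|G_k,M^{j-1})$, a number
between $0$ and $\log|\mathcal{M}_j|$. By the Markov chain just proved,
\[
r_j=\big|H(M_j|Y,W,M^{j-1})-H(M_j|X,W,M^{j-1})\big|
=\frac1n\left|\sum_{i=1}^n(\eta_{i-1}-\eta_i)\right|
=\frac{|\eta_0-\eta_n|}{n}\le R_j+\epsilon .
\]

{\em Conditional entropies:} Given $(G_i,M^t)$, the estimate
$\widehat Z_A(i)$ is a function of $\bX$, and $Z_A(i)$ is a function of
$\bY$ because $X(i)$ is fixed. They are thus conditionally independent,
by (\ref{eq:indep}). Hence
\[
H(Z_A|X,U^t)=\frac1n\sum_{i=1}^nH(Z_A(i)|G_i,M^t,\widehat Z_A(i))
\le\frac1n\sum_{i=1}^nH(Z_A(i)|\widehat Z_A(i))
\le h_2(\epsilon)+\epsilon\log|\mathcal{Z}_A| .
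\]
The same argument with $G_{i-1}$ bounds $H(Z_B|Y,U^t)$. \stopproof

\subsection{Cardinality bounds}

Carath\'eodory's theorem \cite{EK} states that a convex combination of
points in an affine space of dimension $d$ is a convex combination of at
most $d+1$ of them.

\begin{lemma}\label{lem:card}
For any source and either initial location, every $t$-message protocol
can be replaced by one with the same costs in which each $U_j$ takes
values in $\{1,\ldots,|\mathcal{S}_j|+t-j+2\}$.
\end{lemma}

{\em Proof:} We use induction on $t$. There is nothing to prove for
$t=0$. Let $t\ge1$ and, by symmetry, let $A$ speak first.

Given $U_1=u$, for any $u$ of positive probability, $(U_2,\ldots,U_t)$
is a $(t-1)$-message protocol for the source $p_{XY|U_1=u}$, in which
$B$ speaks first. Denote its costs by $r_2(u),\ldots,r_t(u),\delta(u)$.
Their averages over $u$ are $r_2,\ldots,r_t,\delta$. Replace each of
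these conditional protocols using the induction hypothesis. This changes
neither $p_{XYU_1}$ nor any cost. Since $(t-1)-(j-1)=t-j$, each $U_j$
with $j\ge2$ now takes values in the required set, which is the same set
for every $u$.

It remains to reduce $U_1$. The vectors
\[
\big(\,p_{X|U_1}(\cdot|u),\ H(X|Y,U_1=u),\ r_2(u),\ldots,r_t(u),\
\delta(u)\,\big)
\]
lie in an affine space of dimension $(|\mathcal{X}|-1)+1+t$. So their
average under $p_{U_1}$ is also their average under a pmf $w$ supported
on at most $|\mathcal{X}|+t+1$ of the values $u$. Give $U_1$ the law
$w$, keep the conditional law of all the other variables given $U_1$,
and renumber the surviving values.

This preserves $p_X$. Since $p(y|x,u)=p(y|x)$ still holds, it also
preserves $p_{XY}$ and the chain $U_1-X-Y$. The other Markov chains are
conditioned on $U_1$ and are unaffected. Finally,
$r_1=H(X|Y)-H(X|Y,U_1)$ and $r_2,\ldots,r_t,\delta$ are unchanged, by
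the choice of $w$. \stopproof

\subsection{Taking limits}

Let $\mathbf{R}\in\mathcal{R}_t^A$. For each $\epsilon=1/m$, $m\ge2$,
choose a code satisfying (\ref{eq:code}) and apply
Lemmas~\ref{lem:single} and~\ref{lem:card}. The resulting pmfs of
$(X,Y,U^t)$ lie in one finite-dimensional simplex, so a subsequence
converges. The marginal of $(X,Y)$, the costs, and the quantities
$I(U_j;T_j|S_j,U^{j-1})$, whose vanishing expresses (\ref{eq:markov}),
are continuous on that simplex. The limit is therefore a protocol for
$p_{XY}$ which satisfies (\ref{eq:card}) and has $\delta=0$ and
$r_j\le R_j$ for all $j$. \stopproof

\section{Corollary~\ref{cor:sum} proof}\label{app:sum}

By Theorem~\ref{thm:main} and compactness, the minimum is attained by a
protocol with $\delta=0$. It suffices to show that any protocol with
$\delta=0$ can be replaced by one with $\delta=0$, no larger
$\sum_jr_j$, and $U_j\in\{1,\ldots,|\mathcal{S}_j|\}$ for all $j$.

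We use induction on $t$ as in Lemma~\ref{lem:card}. Every conditional
protocol has $\delta(u)=0$, and we replace it using the induction
hypothesis. We may then give $U_1$ any law in the polytope
\[
\Big\{w\ge0:\ \sum_uw(u)\,p_{X|U_1}(x|u)=p_X(x)\ \text{for all }x\Big\},
\]
whose equations force $\sum_uw(u)=1$. As before, the result is a
protocol for $p_{XY}$ with $\delta=0$. Its total cost
\[
\sum_jr_j=H(X|Y)+\sum_uw(u)\Big(\sum_{j\ge2}r_j(u)-H(X|Y,U_1=u)\Big)
\]
is affine in $w$, so it is minimized at a vertex. The polytope is cut
out of the nonnegative orthant by $|\mathcal{X}|$ equations, so a vertex
has at most $|\mathcal{X}|$ nonzero coordinates. \stopproof

\end{document}
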